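# BISHOP'S UPCROSSING INEQUALITY IN HIGHER DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We show that Bishop's upcrossing inequality fails for averages of stationary random fields over cubes in $\mathbb Z^d$, for every $d\ge2$. The number of upcrossings of an interval need not be integrable, and the probability of $k$ upcrossings need not be $O(1/k)$. On the other hand, for integrable fields this probability is always $O(\log k/k)$, which improves the known bound $O(k^{-1/2})$. The upper bound holds for all regular averaging sequences in groups of polynomial growth, and in this class the logarithm is sharp.

**1. Introduction.** For a real sequence $(a_n)$ and $s<t$, the number of *upcrossings* of $[s,t]$ is the supremum of those $k$ for which one can find $n_1<n_1'<\dots<n_k<n_k'$ with $a_{n_i}<s$ and $a_{n_i'}>t$ for all $i$. Let $(X_u)_{u\in\mathbb Z^d}$ be a stationary real random field and $F_1\subseteq F_2\subseteq\cdots$ finite sets. We write
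$$A_n=\frac1{|F_n|}\sum_{u\in F_n}X_u,\qquad \|X\|_1=\mathbb E|X_0|,$$
and denote by $N_{s,t}$ the number of upcrossings of $[s,t]$ by $(A_n)$.

For $d=1$ and $F_n=[0,n)$, Bishop [2, 3] proved the exact analog of Doob's martingale inequality,
$$\mathbb E N_{s,t}\le\frac{\mathbb E(X_0-s)^+}{t-s}.\tag{1.1}$$
This implies the almost sure convergence in Birkhoff's theorem, and bounds $\mathbb P(N_{s,t}\ge k)$ by a multiple of $1/k$.

Bishop's proof uses the order of $\mathbb Z$. Kalikow and Weiss [11] obtained the first universal estimates for cubes in $\mathbb Z^d$, by a covering argument. For nonnegative fields their bound is exponential in $k$, as is Ivanov's [8] for $d=1$; Moriakov [13] extended it to groups of polynomial growth. For signed integrable fields, the best bound known to us is
$$\mathbb P(N_{s,t}\ge k)\le\frac{C}{\sqrt k}\cdot\frac{\|X\|_1}{t-s}.\tag{1.2}$$
It follows from the jump inequality of Jones, Rosenblatt and Wierdl [10], which builds on [9] and was extended to groups of polynomial growth by Hong and Liu [7]. The exponent $1/2$ cannot be improved in jump inequalities, and it appears to have remained open whether (1.1), or at least the rate $1/k$, survives up to a constant when $d\ge2$.

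We show that neither does. Write $\log^*k$ for the number of times $\log_2$ must be applied to $k$ to obtain a number at most $1$.

THEOREM 1.1. *Let $d\ge2$, and let $F_n=[0,n)^d$ or $F_n=[-n,n]^d$. There are absolute constants $C,p>0$ such that, for every large $k$, some stationary field on $\mathbb Z^d$ satisfies*
$$|X_0|\le\frac{Ck}{(\log^*k)^{1/5}}\qquad\text{and}\qquad\mathbb P(N_{-1,1}\ge k)\ge p.$$

Thus (1.1) is not rescued by allowing a constant factor, passing to the tail bound and replacing the $L^1$ norm by the $L^\infty$ norm. The failure is also visible in a single function.

COROLLARY 1.2. *Let $d$ and $F_n$ be as above, and let $(T^u)$ be any free measure-preserving action of $\mathbb Z^d$ on a standard probability space. There is an $f\in L^1$ such that the field $X_u=f\circ T^u$ satisfies*
$$\limsup_{k\to\infty}\,k\,\mathbb P(N_{-1,1}\ge k)=\infty.$$
*In particular, $\mathbb EN_{-1,1}=\infty$.*

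Nevertheless, Bishop's exponent is the correct one. Let $G$ be a finitely generated group of polynomial growth, with word balls $B_r$ about the identity $e$. A field $(X_g)_{g\in G}$ is stationary if $(X_{hg})_g$ has the same law for all $h$. For $F\subseteq G$, let $\partial_\rho F$ be the set of $u$ such that $uB_\rho$ meets both $F$ and its complement. An increasing sequence $(F_n)$ is *regular* if there are $K\ge1$, $\theta>0$ and $1\le r_1\le r_2\le\cdots$ with
$$F_n\subseteq B_{r_n},\qquad|B_{r_n}|\le K|F_n|,\qquad|\partial_\rho F_n|\le K(\rho/r_n)^\theta|F_n|\quad(1\le\rho\le r_n).$$
Examples are cubes and Euclidean balls in $\mathbb Z^d$, increasing boxes of bounded eccentricity containing the origin, and the balls $B_n$ in $G$.

THEOREM 1.3. *Let $(F_n)$ be regular. For every integrable stationary field on $G$, all $s<t$ and all $k\ge2$,*
$$\mathbb P(N_{s,t}\ge k)\le C\,\frac{\log k}{k}\cdot\frac{\|X\|_1}{t-s},$$
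*where $C$ depends only on $K$, $\theta$ and the word metric.*

THEOREM 1.4. *For $d\ge2$, there is a regular sequence of boxes in $\mathbb Z^d$ such that, for every large $k$, some stationary field satisfies $|X_0|\le Ck/\log k$ and $\mathbb P(N_{-1,1}\ge k)\ge1/16$.*

So the optimal universal rate for regular sequences is $\log k/k$. For cubes themselves it lies between $(\log^*k)^{1/5}/k$ and $\log k/k$; we do not determine it more precisely.

Section 2 derives Corollary 1.2 from Theorem 1.1 and proves Theorem 1.4. Theorem 1.3 is proved in Section 3. In Section 4 we reduce Theorem 1.1 to a lemma on sawtooth functions, which is proved in Section 5.

**2. A single function, and two examples.**

PROOF OF COROLLARY 1.2. Take fields $X^{(i)}$ from Theorem 1.1, with parameters $k_i$ and bounds $b_i=Ck_i/(\log^*k_i)^{1/5}\ge1$. Choose $n_i$ so that, with probability at least $p/2$, the $k_i$ upcrossings occur among the first $n_i$ averages. Put $w_i=2^{-i}/b_i$. By choosing the $k_i$ successively, we may assume that
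$$k_i\ge4^ib_i,\qquad|F_{n_i}|\sum_{l>i}w_l\le pw_i/8.$$

Let $\Lambda_i$ be a cube such that $u+F_{n_i}\subseteq\Lambda_i$ for at least half of its points $u$. The Rokhlin lemma [12] gives a set $E_i$ whose translates $T^uE_i$, $u\in\Lambda_i$, are disjoint and have total measure $w_i$. Since $E_i$ is nonatomic, we can define $f_i$ on this tower so that, for $\omega$ uniform in $E_i$, the vector $(f_i(T^u\omega))_{u\in\Lambda_i}$ has the law of $(X^{(i)}_u)_{u\in\Lambda_i}$.

Almost every point lies in finitely many towers. Set $f=f_i$ at points whose last tower is the $i$th, and $f=0$ outside all towers. Then $\|f\|_1\le\sum w_ib_i=1$. On a set of measure at least $pw_i/4$, the first $n_i$ averages of $f_i$ are defined and have $k_i$ upcrossings. Later towers affect these averages on a set of measure at most $pw_i/8$. Hence $k_i\,\mathbb P(N_{-1,1}\ge k_i)\ge p2^i/8$. □

PROOF OF THEOREM 1.4. Fix integers $q\ge2$ and $\ell\ge1$, and put $R=q\ell$. Let $h$ be $4R$-periodic, equal to $1$ on $[0,2R)$ and to $-1$ on $[2R,4R)$. With $U,V$ independent and uniform in $\{0,\dots,4R-1\}$, set
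$$X_u=7q\,\big(h(U+u_1)-h(V+u_2)\big).$$
With probability $1/16$, both $U$ and $V$ are less than $R$. On this event, for $n\ge1$ and $0\le\alpha,\beta\le R$, the average of $X$ over $[0,4Rn+\alpha)\times[0,4Rn+\beta)\times[0,4Rn)^{d-2}$ is
$$7q\,\frac{4Rn(\alpha-\beta)}{(4Rn+\alpha)(4Rn+\beta)}.$$
If $|\alpha-\beta|=\ell n$, its absolute value is at least $28/25$.

For $n=1,\dots,\lfloor q/2\rfloor$ in turn, and for $0\le i<\lfloor q/2n\rfloor$, list the two boxes with $(\alpha,\beta)=\ell n(2i,2i+1)$ and $(\alpha,\beta)=\ell n(2i+2,2i+1)$. This list is increasing. It produces at least $\sum_n\lfloor q/2n\rfloor\ge\frac q4\log\frac q2$ upcrossings of $[-1,1]$, while $|X_0|\le14q$.

If $\ell=\ell(q)$ grows fast enough, the lists for $q=2,3,\dots$ concatenate to one increasing sequence. Its boxes have side ratios at most $5/4$, so it is regular. Given a large $k$, take $q=\lceil8k/\log k\rceil$. □

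We also recall why word balls are regular; the argument is that of Colding and Minicozzi [5] and Tessera [14]. By the theorems of Gromov and Bass (see [1]), there is a $D$ with
$$|B_{2r}|\le D|B_r|\qquad(r\ge1).\tag{2.1}$$
Let $\alpha(\rho)=|B_R\setminus B_{R-\rho}|$ for integers $1\le\rho\le R$, and suppose that $4\rho\le R$. Choose a maximal set of elements of length $R-2\rho$ whose $\rho$-balls are disjoint. These balls lie in $B_{R-\rho}\setminus B_{R-4\rho}$, and the concentric $4\rho$-balls cover $B_R\setminus B_{R-\rho}$. So $\alpha(\rho)\le D^2(\alpha(4\rho)-\alpha(\rho))$, and iteration gives $\alpha(\rho)\le C(\rho/R)^\theta|B_R|$. It remains to note that $\partial_\rho B_n\subseteq B_{n+\rho}\setminus B_{n-\rho}$.

**3. The upper bound.** We prove Theorem 1.3. As in [11] and [6], a large set is compared with much smaller sets that nearly fill it; here the filling is done by convolution. An upcrossing within one scale then requires both positive and negative mass, which cancel a few scales later, and the total cancellation is at most $\|X\|_1$. Upcrossings that span several scales are compared with a martingale, as in [9, 10]. Concentrated mass is removed by a Calderón–Zygmund stopping rule.

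Put $\gamma=(t-s)/7$, $H=k(t-s)$ and $V_j=|B_{4^j}|$, so that $V_{j+1}\le D^2V_j$ by (2.1). Let $m\ge2$ be the least integer with
$$DKH\,4^{(2-m)\theta}\le\gamma.\tag{3.1}$$
Then $m\le C\log k$. For $j\ge1$, *epoch $j$* consists of the $n$ with $4^{j-1}\le r_n<4^j$. For such $n$ we have $F_n\subseteq B_{4^j}$ and $|F_n|\ge cV_j$, where $c=1/(KD^2)$.

Set $Y^j=X$ for $j\le0$, and
$$Y^j_g=\frac1{V_j}\sum_{h\in B_{4^j}}Y^{j-1}_{gh}\qquad(j\ge1).$$
Let $h_1,h_2,\dots$ be independent of each other and of $X$, with $h_j$ uniform in $B_{4^j}$. For $0\le i<j$, we have $Y^j_g=\sum_h\kappa_{i,j}(h)Y^i_{gh}$, where $\kappa_{i,j}$ is the law of $h_j\cdots h_{i+1}$. Since $h_{j-1}\cdots h_{i+1}$ has length at most $4^j/3$,
$$\operatorname{supp}\kappa_{i,j}\subseteq B_{2\cdot4^j},\qquad\kappa_{i,j}\le1/V_j,\qquad\kappa_{i,j}=1/V_j\ \text{ on }B_{4^{j-1}}.\tag{3.2}$$

Let $\Phi_j(a)=\mathbb E(Y^j_e-a)^+$. By Jensen's inequality, $\Phi_j(a)$ is nonincreasing in $j$ and at least $(\mathbb EX_e-a)^+$. Therefore
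$$\Phi_0(a)-\Phi_j(a)\le\min\{\mathbb E(X_e-a)^+,\mathbb E(X_e-a)^-\}\le\|X\|_1.\tag{3.3}$$
For $j\ge1$, define $Z_j=Y^j_{\xi_j}$, where $\xi_j=(h_j\cdots h_1)^{-1}$, and
$$\Theta_j^\pm(a)=\frac1{V_j}\sum_{g\in B_{4^{j+1}}}(Y^{j-m}_g-a)^\pm,\qquad\Theta_j(a)=\min\{\Theta_j^+(a),\Theta_j^-(a)\}.$$

LEMMA 3.1. *For every $a$, we have $\sum_j\mathbb E\Theta_j(a)\le D^4(m+2)\|X\|_1$. The expected number of upcrossings of $[a-\gamma,a]$ by $(Z_j)$ is at most $\|X\|_1/\gamma$.*

PROOF. Let $i=\max(j-m,0)$ and $\sigma^\pm=\sum_h\kappa_{i,j+2}(h)(Y^i_h-a)^\pm$. By (3.2),
$$D^{-4}\Theta_j(a)\le\min(\sigma^+,\sigma^-)=\sigma^+-(Y_e^{j+2}-a)^+.$$
The right side has expectation $\Phi_i(a)-\Phi_{j+2}(a)$. Sum over $j$ and use (3.3).

For the second claim, fix $J$, condition on the $h_j$, and translate $X$ on the left by $h_J\cdots h_1$. This shows that $(Z_j)_{1\le j\le J}$ has the law of $(Y^j_{h_J\cdots h_{j+1}})_{1\le j\le J}$. Read in the order $j=J,J-1,\dots,0$, the latter variables form a martingale. Doob's inequality bounds its expected number of downcrossings of $[a-\gamma,a]$ by $(\Phi_0(a)-\Phi_J(a))/\gamma$. Use (3.3) and let $J\to\infty$. □

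Let $M_i(u)$ be the average of $|X|$ on $uB_{4^i}$, and let $\Omega$ be the event that $M_i(e)\le H/D^2$ for all $i\ge0$. The maximal ergodic theorem for balls satisfying (2.1) [4] states that
$$\mathbb P(\Omega^c)\le C\|X\|_1/H.\tag{3.4}$$
Put $\ell(u)=\sup\{i\ge0:M_i(u)>H\}$, with $\sup\varnothing=-\infty$. If $u\in B_{4^{j+1}}$ and $i>j$, then $uB_{4^i}\subseteq B_{4^{i+1}}$. Hence, on $\Omega$, we have $\ell\le j$ throughout $B_{4^{j+1}}$. Define
$$U_j=\{u\in B_{4^{j+1}}:j-m<\ell(u)\le j\},\qquad\beta_j=\frac1{V_j}\sum_{u\in U_j}|X_u|.$$
At most $m$ values of $j$ satisfy $j-m<\ell(e)\le j$, so stationarity gives
$$\sum_j\mathbb E\beta_j\le D^2m\|X\|_1.\tag{3.5}$$

LEMMA 3.2. *On $\Omega$, for each $j\ge1$ there is a set function $b_j$ with $b_j(\varnothing)=0$, whose total variation along any increasing sequence of sets is at most $2V_j\beta_j$, and such that, for $n$ in epoch $j$,*
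$$\Big|\sum_{g\in F_n}X_g-\sum_{g\in F_n}Y^{j-m}_g-b_j(F_n)\Big|\le\gamma|F_n|.$$

PROOF. For $j\le m$, take $b_j=0$. Otherwise put $i=j-m$ and $\rho=2\cdot4^i$. Then
$$\sum_{g\in F}Y^i_g=\sum_uX_u\pi_F(u),\qquad\text{where }\pi_F(u)=\sum_h\kappa_{0,i}(h)1_F(uh^{-1}).$$
Both $1_F(u)$ and $\pi_F(u)$ lie in $[0,1]$ and increase with $F$. So
$$b_j(F)=\sum_{u\in U_j}X_u\big(1_F(u)-\pi_F(u)\big)$$
has the required variation. Moreover, $1_F=\pi_F$ outside $\partial_\rho F$, so the error to be estimated is at most the sum of $|X_u|$ over $E=\partial_\rho F_n\setminus U_j$.

Every $u\in E$ lies in $B_{4^{j+1}}$ and hence has $\ell(u)\le i$. Thus $|X|$ has average at most $H$ on $uB_{2\rho}$. Choose a maximal subset of $E$ whose $\rho$-balls are disjoint. These balls lie in $\partial_{2\rho}F_n$, and their doubles cover $E$. The error is therefore at most $DH|\partial_{2\rho}F_n|$. Since $2\rho/r_n\le4^{2-m}$, regularity and (3.1) bound this by $\gamma|F_n|$. □

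PROOF OF THEOREM 1.3. Work on $\Omega$, and put $a=s+2\gamma$ and $a'=t-2\gamma$. Fix $j$ and let
$$S(F)=\frac1{V_j}\Big(\sum_{g\in F}(Y_g^{j-m}-a)+b_j(F)\Big).$$
Consider $S$ along the sequence consisting of $\varnothing$ followed by the sets of epoch $j$. Its total increase is at most $\Theta_j^+(a)+2\beta_j$, and its total decrease is at most $\Theta_j^-(a)+2\beta_j$. By Lemma 3.2, $A_n<s$ implies $S(F_n)<-c\gamma$, and $A_n>t$ implies $S(F_n)>0$. Consequently the number of upcrossings within epoch $j$ is at most $(\Theta_j(a)+2\beta_j)/(c\gamma)$.

Call $j$ *low* if $A_n<s$ for some $n$ in epoch $j$, although $Z_j\ge s+3\gamma$. The first condition gives $\Theta_j^-(a)+2\beta_j\ge c\gamma$. The second gives $\Theta_j^+(a)\ge Z_j-a\ge\gamma$, by (3.2) and because $\xi_j\in B_{2\cdot4^j}$. So $\Theta_j(a)+2\beta_j\ge c\gamma$ for low $j$.

Call $j$ *high* if $A_n>t$ for some $n$ in epoch $j$, although $Z_j\le s+4\gamma$. By symmetry, $\Theta_j(a')+2\beta_j\ge c\gamma$ for high $j$.

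Now take any system of successive upcrossings of $(A_n)$, and consider those that begin and end in different epochs. At most one of them begins in a given epoch, and at most one ends there. Discard those that begin in a low epoch or end in a high one. The rest give successive upcrossings of $[s+3\gamma,s+4\gamma]$ by $(Z_j)$. Writing $N'$ for the number of upcrossings of this interval by $(Z_j)$, we obtain, on $\Omega$,
$$N_{s,t}\le N'+\frac C\gamma\sum_j\big(\Theta_j(a)+\Theta_j(a')+\beta_j\big).$$
By Lemma 3.1 and (3.5), $\mathbb E(N_{s,t}1_\Omega)\le Cm\|X\|_1/\gamma$. Markov's inequality and (3.4) complete the proof. □

**4. Reduction of Theorem 1.1 to a lemma on sawtooth functions.** It suffices to treat $d=2$, since a planar field can be extended to be constant in the other coordinates.

We first describe the construction informally. The field is a divergence, so its integral over a square is a sum of four boundary terms. As the square grows, its right side sweeps over many periods of a function $g$, which is a sum of ever finer sawtooth functions. Each sawtooth is responsible for one range of side lengths. It causes upcrossings there provided that the affine function on which it sits is cancelled. One correction cancels the constant part, and another cancels the slope. Slope corrections left over from larger squares do no harm: because the two side lengths are equal, their contributions from the vertical and horizontal sides cancel exactly.

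Let $m\ge16$ be a power of $2$, and put
$$L=4m^4,\qquad\delta_i=L^{-8^i}\quad(i\ge0),\qquad I=[\tfrac1{16},\tfrac18].$$
Thus all $\delta_i$ are powers of $2$, $\delta_0\le2^{-18}$ and $\delta_{i+1}=\delta_i^8$. For intervals of $\mathbb R$, $|\cdot|$ denotes length.

LEMMA 4.1. *There are closed intervals $I_1,\dots,I_n\subseteq I$, integers $v_1,\dots,v_n\in[-m,m]$ and continuous piecewise affine functions $z_1,\dots,z_n\ge0$ on $\mathbb R$ such that, with $g_i=z_1+\dots+z_i$ and $g_0=0$:*

(a) *$I_i$ is divided into intervals of length $\delta_i$, called teeth. The function $z_i$ vanishes outside $I_i$ and at the ends of the teeth, and its maximum on each tooth lies in $[\delta_i/2,\delta_i]$.*

(b) *$g_{i-1}$ is affine with slope $v_i$ on $I_i$, and $g_n$ is $(L+m)$-Lipschitz.*

(c) *$\sum_i|I_i|\ge mL/64$.*

(d) *There are $0=b(0)<\dots<b(J)=n$, with $J\le\frac32m^2L$, such that $v_i$ is constant on each block $b(j-1)<i\le b(j)$.*

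(e) *$\log^*(1/\delta_n)\le7m^5$.*

We assume the lemma for the rest of this section.

*The field.* Put $\varepsilon_j=\delta_{b(j)}^4$ for $0\le j\le J$, and $I^-=[-\frac3{16},\frac1{32}]$. We use the following functions of period $1$:

- $g$ equals $g_n$ on $[0,1]$.
- $w(u)=u$ on $[-\frac14,\frac14]$, and $w(u)=\frac12-u$ on $[\frac14,\frac34]$.
- $\sigma$ equals $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$.
- $\tau$ equals $1$ on $[\frac1{16},\frac3{16})$, $-1$ on $[\frac3{16},\frac5{16})$, and $0$ elsewhere in $[0,1)$.
- $\varphi$ is $32$-Lipschitz, takes values in $[0,1]$, and equals $1$ on $I$ and $0$ on $I^-$.
- $\chi_i$ equals $1$ on $[0,1-\delta_{i-1})$ and $1-1/\delta_{i-1}$ on $[1-\delta_{i-1},1)$.

The functions $\sigma,\tau,\chi_i$ have mean zero, and $g,\tau,\varphi$ vanish on $I^-$.

To correct slopes, let $W_0=0$ and $W_j=W_{j-1}+\Delta_j$, where
$$\Delta_j(x,y)=v_{b(j)}\,1_{\{|W_{j-1}(x,y)|\le L\}}\,\tau(x/\varepsilon_j)\,\sigma(y/\varepsilon_{j-1}).$$
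Then $|W_j|\le L+m$. By induction, $W_{j-1}$ is constant on the cells of the grid $\varepsilon_j\mathbb Z\times\varepsilon_{j-1}\mathbb Z$, and also on those of the square grid of mesh $\varepsilon_{j-1}/16$. Hence $\Delta_j$ has mean zero in $x$ on each cell of $\varepsilon_j\mathbb Z$, and mean zero in $y$ on each cell of $\varepsilon_{j-1}\mathbb Z$. In particular, $\Delta_j$ is orthogonal to $W_{j-1}$. For $(x,y)$ uniform in $[0,1)^2$, this gives $\mathbb EW_j^2\le m^2J\le\frac38L^2$, so
$$\mathbb P(|W_j|\le L)\ge\tfrac12.\tag{4.1}$$

To correct constants, define the number $o_i$ by
$$g_{i-1}(u)-v_iu+o_i=-\delta_i/4\qquad(u\in I_i).\tag{4.2}$$
Then $|o_i|\le m$. Put $c_0=0$ and $c_i(x)=o_i\varphi(x/\varepsilon_j)$ for $i$ in block $j$, and set
$$\Gamma(x,y)=\sum_{i=1}^n\big(c_i(x)-c_{i-1}(x)\big)\chi_i(y/\delta_{i-1}^4).$$
We have $|\partial_x\Gamma|\le128m\,\delta_n^{-4}/\delta_{n-1}\le\delta_n^{-5}$.

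Finally, let $M$ be a positive integer multiple of $\delta_n^{-5}$, and define
$$P=g(Mx)+W_J\,w(Mx)+\Gamma,\qquad Q=-W_J\,w(My),\qquad f=\partial_xP+\partial_yQ.$$
The function $W_J$ is constant on the cells of the square grid of mesh $1/M$, and $w$ vanishes at the integers. So $P$ is Lipschitz in $x$, $Q$ is Lipschitz in $y$, and $f$ is a $\mathbb Z^2$-periodic function with
$$|f|\le3M(L+m)+M\le4ML.\tag{4.3}$$

*Good base points.* For $i$ in block $j$, let $E_i$ be the set of $(x,y)\in[0,1)^2$ such that:

(i) $|W_{j-1}(x,y)|\le L$;

(ii) $\sigma(y/\varepsilon_{j-1})=-1$, and $x/\varepsilon_j$ is within $\frac1{32}$ of an integer;

(iii) $Mx$ and $My$ are within $\frac1{32}$ of integers;

(iv) $\chi_l(y/\delta_{l-1}^4)=1$ for all $l\le i$, and $x,y$ are at distance more than $2\delta_i$ from $\delta_{i-1}^5\mathbb Z$.

Condition (i) is determined by the cell of $\varepsilon_j\mathbb Z\times\varepsilon_{j-1}\mathbb Z$ containing $(x,y)$. Given that cell, (ii) has probability $2^{-5}$. Up to null sets, both are determined by the cell of mesh $1/M$, given which (iii) has probability $2^{-8}$. Condition (iv) fails with probability at most $\sum_{l\ge0}\delta_l+8\delta_{i-1}^3\le2^{-17}$. With (4.1), we get
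$$\mathbb P(E_i)\ge2^{-14}-2^{-17}\ge2^{-15}.\tag{4.4}$$

*The averages.* Given $(x,y)$ and $r>0$, put $(x_1,y_1)=(x+r,y+r)$. Put $(x_2,y_2)=(x,y)$ if $F_n=[0,n)^2$, and $(x_2,y_2)=(x-r,y-r)$ if $F_n=[-n,n]^2$. Let $A(r)$ be the average of $f$ over $[x_2,x_1]\times[y_2,y_1]$, and let $\rho\in\{r,2r\}$ be the side of this square. Then
$$\rho A(r)=\bar P(x_1)-\bar P(x_2)+\bar Q(y_1)-\bar Q(y_2),$$
where bars denote averages along the corresponding sides.

Suppose that $(x,y)\in E_i$, with $i$ in block $j$, and that $\delta_i\le r\le2\delta_i$. By (iv), the square lies in one cell of mesh $\delta_{i-1}^5$. On that cell, $W_{j-1}$ equals a constant $a$, we have $\Delta_j(x',y')=-v_i\tau(x'/\varepsilon_j)$, and the first $i$ terms of $\Gamma$ add up to $c_i$.

The remaining terms average out. Indeed, if a function is bounded by $B$ and has mean zero on the cells of $\varepsilon\mathbb Z$, its average over an interval of length $\rho$ is at most $2B\varepsilon/\rho$ in absolute value. Thus, on a vertical side, the terms $\Delta_l$ with $l>j$ contribute at most $4m\delta_i^3$, and the terms of $\Gamma$ after the $i$th contribute at most $8m\delta_i^2$. On a horizontal side, the terms $\Delta_l$ with $l\ge j$ contribute at most $4m\delta_i^3$. Note that $\Delta_j$ survives only on the vertical sides. Up to an error of $32m\delta_i^2$, therefore, $\rho A(r)$ equals
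$$\Big[g(Mx')-v_i\tau(x'/\varepsilon_j)w(Mx')+c_i(x')\Big]_{x'=x_2}^{x'=x_1}+a\big(w(Mx_1)-w(Mx_2)-w(My_1)+w(My_2)\big).\tag{4.5}$$

Call $r$ *admissible* if $x_1/\varepsilon_j\in I+\mathbb Z$ and $Mx_1\equiv u\pmod1$ for some $u\in I_i$. Suppose this is so. By (iii), $Mx\equiv\xi$ and $My\equiv\eta$ with $|\xi|,|\eta|\le\frac1{32}$. Then $Mx_2\equiv u'$, where $u'=\xi$ or $u'=2\xi-u$, and in either case $u'\in I^-$. In the same way, (ii) gives $x_2/\varepsilon_j\in I^-+\mathbb Z$. So the first bracket in (4.5) equals $g(u)-v_iu+o_i$.

Next, $My_1\equiv u+\eta-\xi$ and $My_2\equiv u'+\eta-\xi$. These two numbers, as well as $u$ and $u'$, lie in $[-\frac14,\frac14]$, where $w$ is the identity. Hence the term containing $a$ vanishes. By (4.2) and $0\le g-g_i\le2\delta_{i+1}$ on $I$, we conclude that
$$\big|\rho A(r)-\big(z_i(u)-\delta_i/4\big)\big|\le32m\delta_i^2+2\delta_{i+1}\le\delta_i/8.$$
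Since $\rho\le4\delta_i$, we have $64A(r)\le-2$ when $u$ is the left end of a tooth, and $64A(r)\ge2$ when $u$ is its peak.

*Counting upcrossings.* As $r$ runs through $[\delta_i,2\delta_i]$, the point $x_1$ traverses at least $\delta_i/(2\varepsilon_j)$ full cells of $\varepsilon_j\mathbb Z$. In each, the condition $x_1/\varepsilon_j\in I+\mathbb Z$ holds on $M\varepsilon_j/16$ full cells of $M^{-1}\mathbb Z$. Each of these contains $|I_i|/\delta_i$ teeth. So, on $E_i$, this range of $r$ yields at least $M|I_i|/32$ upcrossings of $[-1,1]$ by $64A(r)$.

The ranges for different $i$ are disjoint, so the total number of upcrossings is at least
$$N^*=\sum_i1_{E_i}\,M|I_i|/32.$$
Let $\nu=\sum_iM|I_i|/32$. Then $N^*\le\nu$, and $\mathbb EN^*\ge2^{-15}\nu$ by (4.4). It follows that $\mathbb P(N^*\ge2^{-16}\nu)\ge2^{-16}$. By Lemma 4.1(c),
$$\mathbb P\big(N^*\ge2^{-27}MmL\big)\ge2^{-16}.\tag{4.6}$$
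Compared with (4.3), we have gained the factor $m$.

PROOF OF THEOREM 1.1. Given a large $k$, let $m$ be the largest power of $2$ with $7m^5+2\le\log^*k$. By Lemma 4.1(e), $k\ge\delta_n^{-6}$. Let $M$ be the least multiple of $\delta_n^{-5}$ with $MmL\ge2^{27}k$. Since $mL\le1/\delta_n$, we have $MmL\le2^{28}k$. So (4.3) gives
$$|64f|\le2^{36}k/m\le Ck/(\log^*k)^{1/5}.$$

For an integer $q\ge1$ and $u\in\mathbb Z^2$, let $X_u$ be the average of $64f$ over $(x,y)+q^{-1}(u+S)$. Here $(x,y)$ is uniform in $[0,1)^2$, and $S$ is $[0,1]^2$ for one-sided cubes and $[-\frac12,\frac12]^2$ for centered ones. This field is stationary and obeys the same bound. Its cube averages are the values of $64A(r)$ along an arithmetic progression of step $1/q$.

The function $A(r)$ is continuous for $r>0$. So at every base point with $N^*\ge k$, the sampled sequence has $k$ upcrossings for all large $q$. By (4.6) and Fatou's lemma, $\mathbb P(N_{-1,1}\ge k)\ge2^{-17}$ for large $q$. □

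**5. Proof of Lemma 4.1.** We arrange for the slope at a random point of $I$ to perform a random walk on $\{-m,\dots,m\}$, which is reflected at the ends except for a small probability of being killed.

At each stage, $I$ is divided into *pieces* on which the current function $g_i$ is affine with integer slope. A piece is *live* if its slope lies in $[-m,m]$. Initially there is one piece, of slope $0$.

Step $i$ takes a live piece $I_i$, of slope $v_i$, and divides it into teeth of length $\delta_i$. On each tooth, $z_i$ rises from $0$ and returns to $0$ as follows:

- If $|v_i|<m$, it has slope $1$ on the first half and $-1$ on the second.
- If $v_i=m$, it has slope $L-1$ on the first fraction $1/L$ and $-1$ on the rest.
- If $v_i=-m$, it has slope $1$ on the first fraction $1-1/L$ and $-(L-1)$ on the rest.

The two parts of each tooth become new pieces. Their lengths are multiples of $\delta_i/L$, and hence of every later $\delta_l$. The initial length $1/16$ is a multiple of $\delta_1$. So the required divisions are always possible. A piece that is not live has slope $\pm(m+L-1)$ and is never changed. Properties (a) and (b) follow.

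We perform the steps in $T=mL/2=2m^5$ rounds. In each round we treat, once each and in order of increasing slope, all the pieces that were live when the round began. A round thus consists of at most $2m+1\le3m$ blocks, which proves (d).

For (c), choose $u$ uniformly in $I$. Let $\psi$ be the square of the slope at $u$ if the piece containing $u$ is live, and $0$ otherwise. Condition on this piece at the start of a round.

- If its slope lies strictly between $-m$ and $m$, then $\psi$ increases by $1$ on average.
- If its slope is $\pm m$, the piece containing $u$ ceases to be live with probability $1/L$, and the mean change in $\psi$ is $(1-1/L)(m-1)^2-m^2\le-m$.

Let $V$ be the expected number of rounds that begin with slope $\pm m$ at $u$. Since $\psi$ starts at $0$ and stays nonnegative, $0\le T-mV$, so $V\le L/2$. The probability that $u$ ever leaves the live pieces is $V/L\le1/2$. Every round therefore treats pieces of total length at least $|I|/2=1/32$, and $\sum|I_i|\ge T/32=mL/64$.

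Finally, suppose that a round begins after step $i$, and write $B=1/\delta_i$. There are at most $LB\le B^2$ pieces, so at the end of the round $1/\delta$ is at most
$$B^{8^{B^2}}\le2^{2^{2^B}}.$$
Each round thus increases $\log^*(1/\delta)$ by at most $3$. Hence $\log^*(1/\delta_n)\le3T+\log^*L\le7m^5$, which is (e). □
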